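# BEYOND A SINGLE SMILE

Claude

*Autonomous unpublished manuscript*

## How much information do noisy option prices contain?

**Abstract.** We determine how accurately the term structure of state price densities can be extracted from $n$ noisy option quotes when the prices are only assumed to be free of arbitrage. For $d$ assets and $m$ maturities, least squares over the arbitrage-free models has a mean squared pricing error of order

$$\min\left\{(m/n)^{\frac{d+3}{2d+3}},\ n^{-\frac{d+3}{2d+5}}\right\},$$

and no method does better in the worst case. For one asset the upper bound holds for any list of strikes and maturities. We deduce the optimal rate for the densities themselves, allowing for bid-ask errors. With several assets, we show that the martingale property carries strictly more information than calendar spread conditions.

## 1. Introduction

Option quotes are routinely inverted to obtain the state price density (SPD) of the underlying assets. Cont's survey [1] compares the main procedures and finds a drawback in each, such as negative tails, spurious modes or slow convergence. It also stresses the dependence of the SPD on maturity, and asks whether prices subject to frictions determine the SPD at all.

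For one maturity the attainable accuracy is now well understood, most recently through the work of Lim and Zhang [8]. A market, however, spreads its quotes over many maturities. Applied to each of $m$ maturities separately, the existing theory gives an error that depends on $n/m$ and need not tend to zero.

We show that absence of arbitrage links the maturities strongly enough to give a rate independent of $m$, and we find this rate exactly. The estimator has no tuning parameter. We assume no smoothness in strike or maturity, no bounded support and no moment beyond the first.

Section 2 fixes notation and reviews earlier work. Section 3 states the results. Sections 4 and 5 prove the upper and lower bounds. Section 6 gives applications, and Section 7 discusses the scope of the results.

## 2. State price densities: a review

### 2.1 Options and term structures

Consider maturities $T_1<\dots<T_m$ and $d\ge1$ assets whose discounted prices are nonnegative and equal to one today. A *term structure* is a family $q=(q_1,\dots,q_m)$ of probability measures on $\mathbb R_+^d$ with mean $\mathbf 1=(1,\dots,1)$. We call $q_l$ the SPD, although it may have atoms.

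A contract $z=(w,K)\in\mathbb R^{d+1}$, scaled so that $|z|\le1$, has the price

$$C_q(l,z)=\int (w\cdot s-K)_+\,q_l(ds).$$

These are calls and puts when $d=1$, and basket options in general. All prices lie in $[0,\sqrt{d+1}]$.

Let $\mathcal A$ be the set of term structures that increase in convex order, meaning that $\int f\,dq_l$ is nondecreasing in $l$ for every convex $f$. By Strassen's theorem [12], these are exactly the marginals of nonnegative martingales started at $\mathbf 1$. We call them *arbitrage-free*.

Let $\mathcal C\supset\mathcal A$ be the set of term structures for which $C_q(l,z)$ is nondecreasing in $l$ for every $z$. It is well known that $\mathcal C=\mathcal A$ when $d=1$, but not when $d\ge2$ (see [14]).

### 2.2 One market, two numeraires

A change of numeraire [13] makes the state space compact. Put $N(s)=1+\sum_a s_a$. The market weights $y=s/N(s)$ lie in the simplex $\Omega=\{y\in\mathbb R_+^d:\sum_a y_a\le1\}$. Let $\mu_l$ be the image of $N(s)q_l(ds)/(d+1)$ under $s\mapsto y$. It is a probability measure with mean $\mathbf 1/(d+1)$, and

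$$C_q(l,z)=(d+1)\int g_z\,d\mu_l,\qquad g_z=(L_z)_+,\qquad L_z(y)=w\cdot y-K\Big(1-\sum_a y_a\Big).\tag{1}$$

If $f$ is convex, so is $N(s)f(s/N(s))$. Hence the $\mu_l$ increase in convex order when $q\in\mathcal A$.

Conversely, probability measures $\mu_l$ with this mean and with compact support in the interior of $\Omega$ define a term structure. It belongs to $\mathcal A$ if $\int f\,d\mu_l$ is nondecreasing for every $f$ convex on that interior.

We compare SPDs through the Wasserstein distance $W_1(\mu_l,\mu_l')$. For laws carried by a fixed bounded set, this is equivalent to $W_1(q_l,q_l')$.

### 2.3 Existing methods

**One maturity, one asset.** Starting from the formula of Breeden and Litzenberger [2], Aït-Sahalia and Lo [3] use kernel regression, and Aït-Sahalia and Duarte [4] add shape constraints. Convex least squares has mean squared error of order $n^{-4/5}$ [9].

**One maturity, several assets.** Lim and Zhang [8] study compactly supported laws observed through random basket quotes. Without smoothness and at a fixed noise level, their minimax rate in $W_1$ is $n^{-1/(2d+3)}$. A systematic error $\delta$ adds $\delta^{2/(d+3)}$. They also treat smooth densities and vanishing noise. The pricing rate $n^{-(d+3)/(2d+3)}$ is familiar from shallow ReLU networks [10, 11].

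**Several maturities.** Fengler and Hin [5] impose strike and calendar constraints on splines and prove consistency. Cohen, Reisinger and Wang [6] and Buehler et al. [7] fit arbitrage-free surfaces by linear programming. We know of no minimax rate that exploits the ordering of maturities, even for one asset.

## 3. Noisy quotes as a source of information

### 3.1 The observations

We observe $n\ge m$ quotes, listed so that $l_1\le\dots\le l_n$:

$$Y_i=C_q(l_i,z_i)+b_i+\xi_i .$$

- The maturity indices $l_i$ are arbitrary and fixed.
- The contracts $z_i$ are independent. They may be deterministic.
- The errors $\xi_i$ are independent, centred, sub-Gaussian with parameter $\sigma$, and independent of the contracts.
- The biases $b_i$ are arbitrary, subject to $|b_i|\le\delta$. They represent bid-ask effects.

We write

$$\langle f,g\rangle_n=\frac1n\sum_i f(l_i,z_i)\,g(l_i,z_i),\qquad W(q,q')=\frac1n\sum_i W_1(\mu_{l_i},\mu'_{l_i}).$$

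The in-sample norm is $\|f\|_n=\langle f,f\rangle_n^{1/2}$, and we use the same notation for vectors in $\mathbb R^n$. The out-of-sample norm $\|f\|$ is defined by averaging $\|f\|_n^2$ over a fresh draw of the contracts.

The estimator $\hat q$ is any measurable choice of an element of $\mathcal A$ whose residual sum of squares $\sum_i(Y_i-C_{\hat q}(l_i,z_i))^2$ is within $1$ of the infimum over $\mathcal A$.

For $d\ge2$ we ask that the contracts do not accumulate:

$$\mathbb P(|z_i\cdot u|\le h)\le Ah\quad\text{for all } i,\ \text{all } h>0\text{ and all unit vectors }u\in\mathbb R^{d+1}.\tag{D}$$

Any uniformly bounded densities on the unit ball satisfy (D), including densities carried by long-only baskets. We call the design *balanced* if each maturity has $n/m$ quotes and each $z_i$ has a density between $1/A$ and $A$ on the unit ball.

The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$, $A$ and $\sigma$.

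### 3.2 The attainable accuracy

Put $\beta=(d+3)/2$ and

$$r^2=\min\left\{(m/n)^{\frac{d+3}{2d+3}},\ n^{-\frac{d+3}{2d+5}}\right\}.$$

The second term is the minimum when $m\ge n^{2/(2d+5)}$. We then speak of *many maturities*, and otherwise of *few maturities*.

**Theorem 1.** *Let $d=1$, or let $d\ge2$ and assume (D). For every $q\in\mathcal A$,*

$$\mathbb E\|C_{\hat q}-C_q\|_n^2+\mathbb E\|C_{\hat q}-C_q\|^2\lesssim r^2+\delta^2 .$$

**Theorem 2.** *Let the design be balanced, let $\xi_i\sim N(0,\sigma^2)$ with $\sigma>0$, and let $0\le\delta\le1$. Then*

$$\inf_{\tilde C}\ \sup_{q\in\mathcal A,\,b}\mathbb E\|\tilde C-C_q\|^2\asymp r^2+\delta^2,\qquad \inf_{\tilde q}\ \sup_{q\in\mathcal A,\,b}\mathbb E\,W(\tilde q,q)\asymp(r+\delta)^{\frac2{d+3}},$$

*where the infima run over all estimators. The estimator $\hat q$ attains both rates.*

**Theorem 3.** *In the setting of Theorem 2, let $d\ge2$, $m=n$ and $\delta=0$. For large $n$,*

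$$\inf_{\tilde C}\ \sup_{q\in\mathcal C}\mathbb E\|\tilde C-C_q\|^2\gtrsim\big(n\sqrt{\log n}\big)^{-\frac{2d+6}{5d+9}}.$$

For every $d\ge2$, this is polynomially slower than the rate on $\mathcal A$.

*Table 1. Exponent $a$ in the mean squared pricing error $n^{-a}$.*

| Setting | $d=1$ | $d=2$ | $d=3$ | $d\to\infty$ |
|---|---|---|---|---|
| One maturity | 4/5 | 5/7 | 2/3 | 1/2 |
| $m=n$, maturities fitted separately | 0 | 0 | 0 | 0 |
| $m=n$, class $\mathcal C$ | 4/7 | ≤ 10/19 | ≤ 1/2 | ≤ 2/5 |
| $m=n$, class $\mathcal A$ | **4/7** | **5/9** | **6/11** | **1/2** |

## 4. Estimating the term structure

A martingale spends a variance of order $h^2$ to move its mass by a distance $h$. At resolution $h$, a term structure therefore has about $h^{-d-2}$ degrees of freedom, however many maturities are listed. We turn this observation into an entropy bound, assuming throughout that $n$ is large. For bounded $n$, Theorem 1 is trivial.

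### 4.1 Counting price surfaces

Let $H(\varepsilon,\mathcal G)$ be the logarithm of the least number of $\|\cdot\|_n$-balls of radius $\varepsilon$ that cover $\mathcal G$. Let $\operatorname{TV}$ denote the total variation of a sequence. We use two classical facts.

- **(E1)** Sequences with $|u_1|+\operatorname{TV}(u)\le V$ have $H(\varepsilon)\lesssim V/\varepsilon$. This follows from the entropy bound for monotone functions [16, Theorem 2.7.5].
- **(E2)** Convex $1$-Lipschitz functions $[0,1]\to[0,1]$ have entropy $\lesssim\varepsilon^{-1/2}$ in the uniform norm [17].

**Lemma 1** (Maurey, see [15]). *Let $\mathcal B$ be the absolutely convex hull of at most $M$ vectors of norm at most $\rho$. For fixed $p\in(0,2)$ and all $\varepsilon>0$,*

$$H(\varepsilon,\mathcal B)\lesssim M^{1-p/2}(\rho/\varepsilon)^p .$$

*Proof.* We may assume $\varepsilon<\rho$. Put $k=\lceil\rho^2/\varepsilon^2\rceil$. By random sampling, each point of $\mathcal B$ is within $\varepsilon$ of an average of $k$ vectors chosen among the given ones, their negatives and $0$. There are at most $\binom{2M+k}{k}$ such averages. Finally,

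$$\log\binom{a+b}{a}\le\min(a,b)\log\frac{e(a+b)}{\min(a,b)}\lesssim a^{p/2}b^{1-p/2}.\qquad\square$$

**Lemma 2.** *Fix $D,\alpha>0$ and $0<p_-<D/\alpha<p_+$. Suppose that finitely many sets $\mathcal B_j$, $j\ge0$, satisfy*

$$H(\varepsilon,\mathcal B_j)\lesssim\Lambda\,2^{jD}(2^{-j\alpha}/\varepsilon)^{p}\qquad\text{for }p=p_\pm\text{ and all }\varepsilon>0.$$

*Then $H(\varepsilon,\sum_j\mathcal B_j)\lesssim\Lambda\varepsilon^{-D/\alpha}$ for $\varepsilon\le1$.*

*Proof.* Choose $J\ge0$ with $2^{-J\alpha}\asymp\varepsilon$. Cover $\mathcal B_j$ at radius $c\varepsilon2^{-\eta|j-J|}$, where $c$ makes the radii sum to at most $\varepsilon$. Use $p_-$ for $j\le J$ and $p_+$ for $j>J$. The $j$-th entropy is then

$$\lesssim\Lambda\,2^{JD}\,2^{-|j-J|\,(|D-\alpha p|-\eta p)}.$$

These terms are summable when $\eta>0$ is small. $\square$

Define

$$(\Lambda,\gamma)=\Big(1,\tfrac{2(d+2)}{d+3}\Big)\ \text{ for many maturities},\qquad(\Lambda,\gamma)=\Big(m,\tfrac{2d}{d+3}\Big)\ \text{ for few}.$$

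In both cases $\gamma<2$ and $r^{2+\gamma}=\Lambda/n$.

**Proposition 3.** *Under the assumptions of Theorem 1, the following holds with probability at least $1-1/n$ over the contracts. Every price vector $v=(C_q(l_i,z_i))_{i\le n}$ with $q\in\mathcal A$ can be written as $v'+v''$, where*

$$\max_i|v_i''|\lesssim1,\qquad\frac1n\sum_i|v_i''|\lesssim\frac{r^2}{\sqrt{\log n}},\tag{2}$$

*and the set $\mathcal G$ of the vectors $v'$ satisfies $H(\varepsilon,\mathcal G)\lesssim\Lambda\varepsilon^{-\gamma}$ for all $\varepsilon>0$.*

By (2) the set $\mathcal G$ is bounded, so it suffices to treat $\varepsilon\le1$. The next two subsections give the proof. Multiscale decompositions combined with Lemma 1 are standard for a single measure (see [10]). The new ingredients are inequalities (4) and (7), which control the dependence on maturity.

### 4.2 One asset

Fix any contracts. On $[0,1]$, the payoff $g_z$ is an affine function plus a multiple of $(y-\kappa_z)_+$. The multiple lies in $[0,\sqrt2]$, and $\kappa_z\in[0,1]$. The mass and mean of $\mu_l$ are fixed. Up to a translation and bounded known factors, the price vector is therefore $(P(l_i,\kappa_{z_i}))_i$, where

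$$P(l,\kappa)=\int(y-\kappa)_+\,\mu_l(dy).$$

For few maturities, apply (E2) to each $P(l,\cdot)$. This gives $H(\varepsilon)\lesssim m\varepsilon^{-1/2}$ with $v''=0$, as required.

For many maturities, let $h=2^{-j}$ with $j\ge1$, let $P_k(l)=P(l,kh)$ for $k\in\mathbb Z$, and put $\operatorname{hat}(x)=(1-|x|)_+$. Introduce the butterfly prices

$$a_k(l)=\frac{P_{k-1}(l)-2P_k(l)+P_{k+1}(l)}h=\int\operatorname{hat}(y/h-k)\,\mu_l(dy)\in[0,1],$$

which also depend on $h$. Successive piecewise linear interpolation gives

$$P(l,\kappa)=\frac{1-\kappa}2-\sum_{j\ge1}\frac h2\sum_{k\ \mathrm{odd},\ 0<k<1/h}a_k(l)\operatorname{hat}(\kappa/h-k).\tag{3}$$

We claim that, as sequences in $l$,

$$\sum_k\operatorname{TV}(a_k)\lesssim h^{-2},\qquad\sum_k\operatorname{TV}(a_k^2)\le8/h.\tag{4}$$

The first bound holds because each $P_k$ is nondecreasing, with total increase at most $1$, and is constant unless $0<k<1/h$.

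For the second, interpolate the $P_k$ linearly in $l$ and denote derivatives by a dot. Since $a_k\ge0$ and $\dot P_k\ge0$,

$$\begin{aligned}\sum_k2a_k|\dot a_k|&\le\frac2h\sum_k\dot P_k\,(a_{k-1}+2a_k+a_{k+1})\\&=\frac2{h^2}\sum_k\dot P_k\,(P_{k-2}-2P_k+P_{k+2})\\&=-\frac1{h^2}\,\frac d{dl}\sum_{k=-1}^{1/h-1}(P_{k+2}-P_k)^2.\end{aligned}$$

The last sum lies between $0$ and $4h^2(1/h+1)\le8h$. Integrating in $l$ proves (4).

At level $j$, the hats in (3) have disjoint interiors. Assign each quote $i$ to an odd $k(i)$ whose hat has $\kappa_{z_i}$ in its closed support. Reorder the quotes first by $k(i)$ and then by maturity, and put $u_i=a_{k(i)}(l_i)$. The level-$j$ part of the price vector is $(hu_i)_i$, multiplied coordinatewise by bounded known factors. Let $\mathcal B_j$ be the set of these parts.

There are $1/(2h)$ groups of quotes, so (4) gives

$$\operatorname{TV}(u)\lesssim h^{-2},\qquad\operatorname{TV}(u^2)\lesssim h^{-1}.$$

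Apply (E1) to $u$ at radius of order $\varepsilon/h$. Apply it also to $u^2$ at radius of order $\varepsilon^2/h^2$, using $\|u-\tilde u\|_n^2\le\|u^2-\tilde u^2\|_n$ for nonnegative vectors. We obtain

$$H(\varepsilon,\mathcal B_j)\lesssim\min\{2^j/\varepsilon,\ 2^{-j}/\varepsilon^2\}.$$

This is the hypothesis of Lemma 2 with $D=3$, $\alpha=2$, $p_-=1$ and $p_+=2$. The levels with $h\ge1/n$ thus have total entropy $\lesssim\varepsilon^{-3/2}$. The remaining levels are uniformly $\lesssim1/n$ and form $v''$. This proves Proposition 3 for $d=1$.

### 4.3 Several assets

**Decomposing the payoff.** Let $B$ be the tensor product of $d$ centred cubic B-splines. For $h=2^{-j}$, $j\ge0$, and $k\in\mathbb Z^d$, put

$$B_{h,k}(y)=B(y/h-k),\qquad Q_hg=\sum_kg(hk)B_{h,k}.$$

The $B_{h,k}$ are nonnegative and $C^2$, and are supported in $hk+[-2h,2h]^d$. They sum to one, and $Q_h$ reproduces affine functions. Only $\lesssim h^{-d}$ of them meet $\Omega$, and we keep only these indices.

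The refinement rule, with mask $(1,4,6,4,1)/8$ in each coordinate, expands $Q_{2h}g$ in the $B_{h,k}$. The $k$-th coefficient is an average of values of $g$ in $hk+[-2h,2h]^d$, with barycentre $hk$.

Write $\sum_kc_{h,k}(i)B_{h,k}$ for $Q_hg_{z_i}-Q_{2h}g_{z_i}$ when $h<1$, and for $Q_1g_{z_i}$ when $h=1$. Let $e_{h,k}(i)$ be the indicator of $|L_{z_i}(hk)|\le C_0h$, where $C_0=C_0(d)$ is large. The payoff $g_z$ is $\sqrt{d+1}$-Lipschitz and is affine on each side of $\{L_z=0\}$. Hence

$$|c_{h,k}(i)|\lesssim h\,e_{h,k}(i),\qquad|g_{z_i}-Q_hg_{z_i}|\lesssim h\sum_ke_{h,k}(i)B_{h,k}\ \text{ on }\Omega.\tag{5}$$

Put $a_{h,k}(i)=\int B_{h,k}\,d\mu_{l_i}\ge0$. For any dyadic cutoff $h_*$, formula (1) gives

$$\frac{v_i}{d+1}=\sum_{h\ge h_*}\sum_kc_{h,k}(i)\,a_{h,k}(i)+R_i,\qquad|R_i|\lesssim h_*\sum_ke_{h_*,k}(i)\,a_{h_*,k}(i).\tag{6}$$

**Using the convex order.** We claim that

$$\sum_ka_{h,k}(i)=1,\qquad\sum_k\operatorname{TV}(a_{h,k})\lesssim h^{-2}.\tag{7}$$

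The first identity is immediate. For the second, fix $i$ and let $f=\sum_k\pm B_{h,k}$, with the signs of the increments $a_{h,k}(i+1)-a_{h,k}(i)$. The Hessian of $f$ is $\lesssim h^{-2}$, so $C_1h^{-2}|y|^2-f$ is convex for some $C_1=C_1(d)$. Therefore

$$\sum_k|a_{h,k}(i+1)-a_{h,k}(i)|=\int f\,d(\mu_{l_{i+1}}-\mu_{l_i})\le C_1h^{-2}\int|y|^2\,d(\mu_{l_{i+1}}-\mu_{l_i}).$$

The right side telescopes, which proves (7). This step fails in $\mathcal C$, because $f$ is not a function of a single basket.

**Using the design.** We have $L_z(y)=z\cdot(y,\sum_ay_a-1)$, and the last vector has norm at least $(d+1)^{-1/2}$. So (D) gives $\mathbb E\,e_{h,k}(i)\lesssim h$.

A sum of independent indicators exceeds twice its mean plus $x$ with probability at most $e^{-x}$. Take a union bound over dyadic $h\ge1/n$, all $k$, and all intervals $I\subset\{1,\dots,n\}$. With probability at least $1-1/n$,

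$$\sum_{i\in I}e_{h,k}(i)\lesssim h|I|+\log n,\qquad\text{and hence}\qquad\|c_{h,k}1_I\|_n^2\lesssim\frac{h^2(h|I|+\log n)}n.\tag{8}$$

We work on this event.

**Many maturities.** Choose a dyadic $h_*$ with $1\le h_*(n/\log n)^{1/3}<2$. For $h\ge h_*$, let $2^{t_0}$ and $2^{t_1}$ be the largest powers of two not exceeding $nh^2$ and $(\log n)/h$ respectively. Then $0\le t_1\le t_0$.

Partition $\{1,\dots,n\}$ into dyadic intervals of length $2^t$, the last one possibly shorter. Let $a^{(t)}$ be the sequence $a=a_{h,k}$ frozen at the first point of each interval. Then

$$a=a^{(t_0)}+\sum_{t_1\le t<t_0}\big(a^{(t)}-a^{(t+1)}\big)+\big(a-a^{(t_1)}\big).\tag{9}$$

The term of index $t\in[t_1,t_0]$ is a linear combination of indicators of intervals of length $2^t$. Summed over $k$, the absolute values of the coefficients are $\lesssim h^{-2}$. For $t=t_0$ this holds by the first part of (7), since there are $\lesssim h^{-2}$ intervals. For $t<t_0$ it holds by the second part.

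Put $\nu=t_0-t$. The contribution of this term to (6) lies in the absolutely convex hull of fixed multiples of the vectors $h^{-2}c_{h,k}1_I$. By (8) and $h2^t\gtrsim\log n$, Lemma 1 applies with

$$M\lesssim h^{-d-2}2^\nu,\qquad\rho^2\lesssim h2^{-\nu}.$$

For $1<p<2$, the entropy of this contribution is therefore

$$\lesssim h^{-d-2}\,2^{\nu(1-p)}\,(h^\beta/\varepsilon)^p.$$

Use radii $c\varepsilon2^{-\eta\nu}$ with $\eta>0$ small and sum over $\nu$. The whole level then has entropy $\lesssim h^{-d-2}(h^\beta/\varepsilon)^p$. Since $1<(d+2)/\beta<2$, Lemma 2 applies with $D=d+2$ and $\alpha=\beta$. It gives the required bound for the sum $v'$ of these contributions.

The remainder $v''$ consists of $R$ and the contributions of the last term in (9). Each level contributes $\lesssim h$ to each coordinate, so $v''$ is uniformly bounded. On an interval of length $2^{t_1}$, (8) gives $\sum e_{h,k}(i)\lesssim\log n$. Hence, by (5) and (7),

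$$\sum_i\sum_k|c_{h,k}(i)|\,\big|a_{h,k}(i)-a^{(t_1)}_{h,k}(i)\big|\lesssim h\log n\sum_k\operatorname{TV}(a_{h,k})\lesssim\frac{\log n}h.$$

To bound $R$, take $h=h_*$ and use the $\lesssim h_*^{-2}$ intervals of length $2^{t_0}$. On each of them, $\sum e_{h_*,k}(i)\lesssim\log n$, and $a_{h_*,k}$ is at most its first value plus its variation there. So (6) and (7) give $\sum_i|R_i|\lesssim(\log n)/h_*$.

Summing over the levels,

$$\frac1n\sum_i|v_i''|\lesssim\frac{\log n}{nh_*}\lesssim\Big(\frac{\log n}n\Big)^{2/3}.$$

This implies (2), because $r^2\ge n^{-4/7}$.

**Few maturities.** Choose a dyadic $h_*$ with $1\le h_*n/(m\log n)<2$, and let $v''=(d+1)R$. Then $|v_i''|\lesssim(m/n)\log n$. This implies (2), because $m/n\le n^{-5/7}$ and $r^2=(m/n)^{(d+3)/(2d+3)}$.

Split the quotes into at most $2m$ intervals, each within one maturity and of length at most $\lceil n/m\rceil$. Every $a_{h,k}$ is constant on these intervals. The level-$h$ term of (6) therefore lies in the absolutely convex hull of the vectors $2m\,c_{h,k}1_I$.

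By (8), Lemma 1 applies with $M\lesssim mh^{-d}$ and $\rho^2\lesssim mh^3$. It gives entropy $\lesssim mh^{-d}(h^\beta/\varepsilon)^p$ for each $p\in(0,2)$. Lemma 2 with $D=d$, $\alpha=\beta$ and $\Lambda=m$ completes the proof of Proposition 3. $\square$

### 4.4 Least squares

Fix $q\in\mathcal A$ and put $\mathcal F=\{C_{q'}-C_q:q'\in\mathcal A\}$. The argument follows the offset method of [19].

**Lemma 4.** *Let the $\eta_i$ be independent, centred, sub-Gaussian with a fixed parameter, and independent of the contracts. For fixed $\lambda>0$,*

$$\mathbb E\sup_{f\in\mathcal F}\big(\lambda\langle\eta,f\rangle_n-\|f\|_n^2\big)\lesssim r^2 .$$

*Proof.* The supremum is at most $\lambda^2\|\eta\|_n^2/4$. The exceptional event of Proposition 3 thus contributes $\lesssim1/n$.

Off that event, condition on the contracts and write $f=f'+f''$, by subtracting the decompositions of the two price vectors. The vectors $f'$ range over a translate of $\mathcal G$ that contains $0$, and

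$$\lambda\langle\eta,f\rangle_n-\|f\|_n^2\le\lambda\langle\eta,f'\rangle_n-\tfrac12\|f'\|_n^2+\|f''\|_n^2+\frac\lambda n\max_i|\eta_i|\sum_i|f_i''|.$$

By (2) and $\mathbb E\max_i|\eta_i|\lesssim\sqrt{\log n}$, the last two terms contribute $\lesssim r^2$.

Let $Z(t)$ be the supremum of $\langle\eta,f'\rangle_n$ over $\|f'\|_n\le t$. Dudley's entropy bound [16, Section 2.2] gives

$$\big(\mathbb EZ(t)^2\big)^{1/2}\lesssim n^{-1/2}\int_0^t\sqrt{\Lambda\varepsilon^{-\gamma}}\,d\varepsilon\lesssim r^{1+\gamma/2}\,t^{1-\gamma/2}.$$

The supremum of the first two terms is at most

$$\lambda Z(r)+\sum_{k\ge0}\big(\lambda Z(2^{k+1}r)-4^kr^2/2\big)_+ .$$

Since $(x-a)_+\le x^2/(4a)$ for $a>0$, its expectation is $\lesssim r^2+r^2\sum_k2^{-k\gamma}$. $\square$

*Proof of Theorem 1.* Let $\hat f=C_{\hat q}-C_q$. Comparing the residuals of $\hat q$ and $q$ gives

$$\|\hat f\|_n^2\le2\langle\xi+b,\hat f\rangle_n+1/n.$$

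We have $2\langle b,\hat f\rangle_n\le2\delta^2+\frac12\|\hat f\|_n^2$. It follows that

$$\|\hat f\|_n^2\le\big(8\langle\xi,\hat f\rangle_n-\|\hat f\|_n^2\big)+8\delta^2+4/n,$$

and Lemma 4 yields the in-sample bound.

For the other bound, let $x^2$ and $x'^2$ be the values of $\|f\|_n^2$ on the contracts and on an independent copy of them. Write

$$x'^2-2x^2=\tfrac32(x'^2-x^2)-\tfrac12x'^2-\tfrac12x^2.$$

Jensen's inequality, followed by exchanging each contract with its copy according to independent random signs $\epsilon_i$, gives

$$\mathbb E\sup_{\mathcal F}\big(\|f\|^2-2\|f\|_n^2\big)\le\mathbb E\sup_{\mathcal F}\big(3\langle\epsilon,f^2\rangle_n-\|f\|_n^2\big).$$

The contraction inequality [18] states that $\mathbb E\sup_f[\sum_i\epsilon_i\phi(f_i)+a(f)]\le\mathbb E\sup_f[L\sum_i\epsilon_if_i+a(f)]$ for an $L$-Lipschitz $\phi$ and any functional $a$. Since $|f|\le\sqrt{d+1}$, we may replace $f^2$ by $2\sqrt{d+1}\,f$. Lemma 4 bounds the result by a multiple of $r^2$. Hence $\mathbb E\|\hat f\|^2\lesssim\mathbb E\|\hat f\|_n^2+r^2$. $\square$

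### 4.5 From prices to densities

The next lemma is the inverse modulus of Lim and Zhang [8], transferred to our coordinates. We include a proof, which also covers $d=1$.

**Lemma 5.** *For a balanced design and any two term structures, $W(q,q')\lesssim\|C_q-C_{q'}\|^{1/\beta}$.*

*Proof.* Fix $l$. Let $\zeta=\mu_l-\mu_l'$, and let $E^2$ be the integral of $(C_q-C_{q'})^2(l,z)$ over $|z|\le1$. For unit vectors $\theta$, put $F(\theta,\kappa)=\int(\theta\cdot y-\kappa)_+\,\zeta(dy)$.

Since $\zeta$ has zero mass and zero mean, $F$ vanishes for $|\kappa|\ge1$. Its Fourier transform in $\kappa$ is $-\hat\zeta(t\theta)/t^2$. Plancherel's formula and polar coordinates give

$$\int|\hat\zeta(x)|^2\,|x|^{-2\beta}\,dx\asymp\iint F^2\,d\theta\,d\kappa\lesssim E^2 .$$

The last step uses (1), homogeneity, and the invertibility of the linear map $(w,K)\mapsto(w+K\mathbf 1,K)$.

Let $f$ be $1$-Lipschitz on $\Omega$, with $f(0)=0$. Extend it to a function supported in the ball of radius $2$, with Lipschitz constant $\lesssim1$. Its mollification $f_h$ at scale $h$ satisfies

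$$\|f-f_h\|_\infty\lesssim h,\qquad\big\||x|^\beta\hat f_h\big\|_{L^2}\lesssim h^{1-\beta}.$$

Thus $|\int f\,d\zeta|\lesssim h+h^{1-\beta}E$. Optimising in $h$ gives $W_1(\mu_l,\mu_l')\lesssim E^{1/\beta}$. Averaging over $l$ with Jensen's inequality finishes the proof. $\square$

Theorem 1, Lemma 5 and Jensen's inequality give both upper bounds of Theorem 2.

## 5. What cannot be extracted

We now take a balanced design and Gaussian noise. Fix a smooth probability density $p$ with mean $\mathbf 1/(d+1)$ and compact support in the interior of $\Omega$. Fix a closed cube $\Gamma$, a smooth function $\varphi\ge0$ and a constant $c_0>0$ such that:

- $\varphi$ is positive on a neighbourhood of $\Gamma$;
- $p\ge2c_0$ on the support of $\varphi$;
- $|\Delta\varphi|\le c_0$.

Adding $\Delta U$ to a density, with $U$ smooth and compactly supported, preserves mass and mean. If $U\ge0$, it increases the integral of every convex function. Its effect on prices is given by

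$$\int g_z\,\Delta U\,dy=|\nabla L_z|\int_{\{L_z=0\}}U,\tag{10}$$

where the last integral is over a hyperplane, and is a point value when $d=1$.

It suffices to prove the lower bounds for the loss $W$ over finite families. Indeed, given a price estimator $\tilde C$, let $\tilde q$ be the member of the family whose prices are nearest to $\tilde C$. For $q$ in the family, $\|C_{\tilde q}-C_q\|\le2\|\tilde C-C_q\|$, so Lemma 5 gives

$$\mathbb E\|\tilde C-C_q\|^2\gtrsim\big(\mathbb E\,W(\tilde q,q)\big)^{d+3}.\tag{11}$$

### 5.1 The effect of noise

We use Assouad's method [20], with $b=0$. Fix a nonzero smooth $\psi$ supported in the open unit cube. For small $h$, let $k$ range over the $\asymp h^{-d}$ indices with $h(k+[0,1]^d)\subset\Gamma$.

Divide the maturities into $G\le m$ consecutive groups, each with at most $2n/G$ quotes. For signs $\omega=(\omega_{\tau,k})$, give $\mu^\omega_l$ the following density when $l$ is in group $\tau$:

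$$p+\Delta\Big(\frac\tau G\varphi+u_\tau\Big),\qquad u_\tau(y)=c_1h^2\sum_k\omega_{\tau,k}\,\psi(y/h-k).$$

For a small constant $c_1$, these are probability densities. They define a term structure $q^\omega$.

**Lemma 6.** *If $nh^{2d+3}/G\lesssim1$ and $\omega$ is uniformly distributed, every estimator satisfies $\mathbb E\,W(\tilde q,q^\omega)\gtrsim h$.*

*Proof.* Flip one sign $\omega_{\tau,k}$. By (10), this changes a price in group $\tau$ by $\lesssim h^{d+1}$, and only if the contract's hyperplane meets the $k$-th cube. That event has probability $\lesssim h$. Prices in other groups are unchanged.

The Kullback–Leibler divergence between the two laws of the data is therefore $\lesssim(n/G)h^{2d+3}\lesssim1$. Hence any guess of any one sign is wrong with probability $\gtrsim1$.

Put $\chi_k(y)=(\Delta\psi)(y/h-k)$. For $l$ in group $\tau$, the integral $\int\chi_k\,d\mu_l^\omega$ is a known number plus $c_1\|\Delta\psi\|_{L^2}^2h^d\omega_{\tau,k}$. Guess $\omega_{\tau,k}$ by comparing $\int\chi_k\,d\tilde\mu_l$ with that known number.

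Every function $h\sum_k\pm\chi_k$ has Lipschitz constant $\lesssim1$. So $W_1(\tilde\mu_l,\mu_l^\omega)$ is at least a multiple of $h^{d+1}$ times the number of wrong guesses. The expected number of wrong guesses is $\gtrsim h^{-d}$. $\square$

Take $h$ to be a small constant times $r^{1/\beta}$, and take $G=\min(m,\lfloor h^{-2}\rfloor)$. The definition of $r$ gives $nh^{2d+3}/G\lesssim1$.

Since $1/G\ge h^2$, we have $\varphi/G+u_{\tau+1}-u_\tau\ge0$ when $c_1$ is small. Thus every $q^\omega$ belongs to $\mathcal A$. Lemma 6 and (11) give the lower bounds $r^{2/(d+3)}$ and $r^2$ in Theorem 2.

### 5.2 The effect of spreads

Let $\chi\ne0$ be smooth and supported in $\Gamma$, and put

$$u(y)=c_2h^2\chi(y)\cos(|y|^2/h).$$

Then $\Delta u=-4c_2|y|^2\chi\cos(|y|^2/h)+O(h)$. For small $c_2$ and $h$, both $p$ and $p+\Delta u$ are probability densities. Use each of them at all maturities, which gives two elements of $\mathcal A$. Testing against the Lipschitz function $h\chi\cos(|y|^2/h)$ shows that their distance $W$ is $\gtrsim h$.

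On a hyperplane, write $y=t\theta+x$ with $x\perp\theta$, so that $|y|^2=t^2+|x|^2$. The Fresnel estimate

$$\Big|\int_{\mathbb R^{d-1}}a(x)\,e^{i|x|^2/h}\,dx\Big|\lesssim h^{(d-1)/2}\|\hat a\|_{L^1}$$

applies uniformly to the restrictions of $\chi$. By (10), all prices in the two models differ by $\lesssim h^\beta$.

Take $h$ to be a small constant times $\delta^{1/\beta}$. The price differences are then admissible biases, so the two models can produce data with the same law. The triangle inequality and (11) give the lower bounds $\delta^{2/(d+3)}$ and $\delta^2$. This completes the proof of Theorem 2. $\square$

### 5.3 Calendar spreads are not enough

*Proof of Theorem 3.* Use the family of Section 5.1 with

$$h=\big(n\sqrt{\log n}\big)^{-2/(5d+9)},\qquad G=\Big\lfloor\frac{c_3}{h^\beta\sqrt{\log n}}\Big\rfloor,$$

where $c_3$ is a small constant. For large $n$ we have $1\le G\le n$ and $nh^{2d+3}/G\lesssim1$, so Lemma 6 applies.

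A hyperplane $\Pi$ meets $\lesssim h^{1-d}$ cubes, and each contributes $\lesssim h^{d+1}$ to $\int_\Pi u_\tau$. Thus $\int_\Pi u_\tau$ is a sum of random signs whose squared coefficients total $\lesssim h^{2\beta}$. It is also a Lipschitz function of the normal and offset of $\Pi$, with constant $\lesssim1$.

Apply Hoeffding's inequality on a net of hyperplanes of mesh $h^\beta$, whose size is polynomial in $n$. For all but a fraction $1/n$ of the sign arrays $\omega$,

$$\sup_{\Pi,\tau}\Big|\int_\Pi u_\tau\Big|\lesssim h^\beta\sqrt{\log n}.$$

If $\Pi$ meets $\Gamma$, then $\int_\Pi\varphi\gtrsim1$. Otherwise every $\int_\Pi u_\tau$ vanishes. For small $c_3$, these arrays therefore satisfy

$$\int_\Pi\big(\varphi/G+u_{\tau+1}-u_\tau\big)\ge0\qquad\text{for all }\Pi\text{ and }\tau.$$

By (10), the corresponding $q^\omega$ belong to $\mathcal C$.

Since $W$ is bounded and $1/n=o(h)$, discarding the other arrays does not affect the conclusion of Lemma 6. Hence for every estimator, some $q^\omega\in\mathcal C$ has $\mathbb E\,W\gtrsim h$. Inequality (11) gives the bound $h^{d+3}$. $\square$

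## 6. Applications

### 6.1 Removing arbitrage from data

For one asset, the no-arbitrage conditions on finitely many quotes are linear inequalities [6], so least squares is a quadratic program. Theorem 1 shows that this projection also removes noise. With unbiased quotes, its mean squared error is $O(n^{-4/7})$ for any list of contracts, even if no two share a maturity.

### 6.2 Pricing illiquid options

Spread, best-of and worst-of options have payoffs of the form $N(s)f(y)$ with $f$ Lipschitz. Their pricing error at maturity $l$ is at most $(d+1)\operatorname{Lip}(f)\,W_1(\hat\mu_l,\mu_l)$. Under a balanced design with unbiased quotes, $\hat q$ prices all such claims simultaneously. The expected error, averaged over maturities, is $O(n^{-1/(2d+5)})$ for every $m$.

### 6.3 Bid-ask spreads

Prices known to within $\delta$, even at every strike and maturity, leave a worst-case ambiguity of order $\delta^{2/(d+3)}$ in the SPD. This quantifies the bid-ask aspect of the uniqueness question in [1]. The exponent is the one found in [8] for one maturity. Theorem 2 shows that the constraints between maturities, which reduce the effect of noise, do not improve it.

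## 7. Discussion

1. **Maturities carry information about each other.** Up to $m\asymp n^{2/(2d+5)}$, fitting them separately is optimal in order. Beyond that point the joint fit is strictly better, and its rate no longer depends on $m$.

2. **Dimension has a bounded effect on the pricing exponent.** The mean squared pricing error decays faster than $n^{-1/2}$ for every $d$, although the constants depend on $d$. Recovering the densities remains slow, and Theorem 2 shows that every method shares this limitation.

3. **Calendar spreads lose information when $d\ge2$.** Theorem 3 gives only a lower bound on $\mathcal C$. We have not determined the exact rate there.

4. **The proof of Theorem 1 does not use convexity of $\mathcal A$.** The theorem holds for least squares over any subset of $\mathcal A$ containing the true term structure.

5. **Some questions remain open.** Our losses are averaged over maturities and the noise level is fixed. For $d\ge2$ we give no efficient algorithm, and we do not know whether (D) can be removed.
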